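\documentclass[10pt, a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\F{\mathcal{F}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\title{A short proof of the limit theorems for random walks with absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Buck's persistence and scaling limit theorems for
random walks with absorption \cite{Buck}, including the uniformity in the
starting point. The proof counts the long excursions of the walk before its
absorption. From fluctuation theory it needs only two textbook facts about the
first ladder epoch and the first ladder height.
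\end{abstract}

\section{Introduction}
\subsection{General introduction}

Under $\P_x$, let $S_n=x+X_1+\dots+X_n$ be a random walk on $\R$ whose i.i.d.\
increments have mean zero and variance $\sigma^2\in(0,\infty)$. The probability
that this walk keeps its sign for $n$ steps is of order $n^{-1/2}$, and
conditionally on this event the rescaled path converges to a Brownian meander;
see \cite{Feller} and \cite{Bolthausen}. The same order appears under more
lenient rules of absorption. Kemperman \cite{Kemperman} lets the walk survive a
geometric time in the negative half-line, and Vysotsky \cite{Vysotsky} absorbs
it only in a bounded set. Buck \cite{Buck} found a model that contains both
situations and proved a persistence theorem and a scaling limit theorem for it.
The purpose of this paper is to prove these two theorems in a simpler way.

The proof in \cite{Buck}, which builds on \cite{Vysotsky} and is the only one we
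know for the general model, locates the zero-crossings of a surviving path. It
shows that they all occur before an intermediate time $b_n=o(n)$ and that the
last overshoot is $o(n^{1/2})$. This takes four estimates on the $k$-th crossing
obtained by induction, a geometric bound on the overshoots, and an a priori bound
on the persistence probabilities (Lemmas 3--6 there). These in turn use Eppel's
local estimate for first-passage times \cite{Eppel} and the limit law of the
overshoot, in its arithmetic and non-arithmetic forms.

We do not locate the crossings. Instead, we write the absorption time as a sum of
excursion lengths and compare it with its largest summand by a deterministic
inequality. Neither the local estimate nor the limit law of the overshoot is then
needed, and the inductive estimates, the a priori bound and the scale $b_n$
disappear.

Several ingredients come from earlier work. Restarting the walk at its crossings
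and the recursion in Lemma~\ref{lem:green} are due to Vysotsky \cite{Vysotsky}.
Freezing an initial piece of the path in the proof of Theorem~\ref{thm:scaling}
follows \cite{Buck}. The estimates in Lemma~\ref{lem:walk} are known, see
\cite{Eppel} and \cite[Section~III.10]{Gut}, and we derive them by a standard use
of Wald's identity. That a randomly stopped heavy-tailed sum is large because of
one summand is a classical principle, see e.g.\ \cite{Greenwood}. Pairing a lower
bound for the tail of such a sum with an integrated upper bound is in the spirit
of \cite{Rudin} and \cite{DFK}.

We now recall the model of \cite{Buck}. Let $T_0:=0$, and let $T_1<T_2<\dots$ be
the times at which the walk passes from one of the half-lines $(-\infty,0)$ and
$[0,\infty)$ to the other. They are a.s.\ finite, since the walk oscillates. We
call the part of the path with $T_k\le n<T_{k+1}$ the $k$-th excursion. It is
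given a mark $U_k$, where $U_0,U_1,\dots$ are i.i.d., independent of the walk,
and take values in $E=\R$ or $E=\R^{\N_0}$. For measurable functions
$K_i\colon E\times\R\to\{0,1\}$, $i\in\N_0$, the absorption time is
\[
\tau:=\inf\{n \colon K_{n-T_k}(U_k,S_n)=1
\text{ for the $k$ with } T_k\le n<T_{k+1}\}.
\]

The theorems are stated in the next subsection and illustrated in
Section~\ref{sec:examples}, which the proofs do not use. Section~\ref{sec:aux}
contains the estimates, first for the free walk and then for the absorbed one.
The theorems are deduced in Section~\ref{sec:proofs}.

\subsection{Main results}

We write $\E[Y;A]$ for the expectation of $Y$ on the event $A$. The hypotheses
are those of \cite{Buck}. The first one asks for $c>0$ and $\gamma\in(0,1)$ with
\begin{equation}\label{C1}\tag{C1}
\P_x(\tau\ge T_k)\le c\gamma^k \quad\text{for all } x\in\R,\ k\in\N_0 .
\end{equation}
The second one concerns a single excursion and asks that a finite limit
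\begin{equation}\label{C2}\tag{C2}
u(y):=\lim_{n\to\infty} n^{1/2}\,\P_y(\tau>n,\,T_1>n)
\end{equation}
exist for every $y\in\R$. The third one is a condition on the starting point $x$:
\begin{equation}\label{C3}\tag{C3}
\inf_{n\ge1} n^{1/2}\,\P_x(\tau>n)>0 .
\end{equation}
For the uniform statement, fix positive numbers $a_n=o(1)$ with
$r_n:=a_nn^{1/2}\nearrow\infty$, and consider the following strengthening of
\eqref{C2}:
\begin{equation}\label{C2u}\tag{C2$'$}
\sup_{|y|\le r_n}\frac{|n^{1/2}\,\P_y(\tau>n,\,T_1>n)-u(y)|}{|y|+1}\to0 .
\end{equation}
The uniform hypothesis of \cite{Buck} is \eqref{C2u} without the denominator, so
it implies \eqref{C2u}. Define $a_n'$ by $a_n'n^{1/2}:=r_{\lceil n/2\rceil}$.
Then $a_n'=o(1)$ and $a_n'n^{1/2}\nearrow\infty$.

\begin{thm}[{cf.\ \cite[Theorem 1]{Buck}}]\label{thm:persistence}
Suppose \eqref{C1} and \eqref{C2}. Then, for every $x\in\R$,
\begin{equation}\label{eq:pointwise}
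n^{1/2}\,\P_x(\tau>n)\to
V(x):=\sum_{k=0}^\infty\E_x[u(S_{T_k});\tau\ge T_k]<\infty .
\end{equation}
In particular, \eqref{C3} gives $V(x)>0$ and $\P_x(\tau>n)\sim V(x)n^{-1/2}$.
Under \eqref{C1} and \eqref{C2u},
\begin{equation}\label{eq:uniform}
\sup_{|x|\le a_n'n^{1/2}}\frac{|n^{1/2}\,\P_x(\tau>n)-V(x)|}{|x|+1}\to0 ,
\end{equation}
and for every $c>0$ the ratio $n^{1/2}\,\P_x(\tau>n)/V(x)$ tends to $1$ uniformly
in
\[
\{x\colon |x|\le a_n'n^{1/2},\ \P_x(\tau>n)\ge c^{-1}(|x|+1)n^{-1/2}\}.
\]
\end{thm}

The theorem in \cite{Buck} asserts the uniformity for some sequence $(a_n')$ with
the two properties above. A remark after our proof shows that one may even take
$a_n'=a_n$.

For the scaling limit, let $\hat S_n\in C([0,1])$ be the polygonal line through
the points $(m/n,\,S_m/(\sigma n^{1/2}))$, $0\le m\le n$, and let $\Rightarrow$
stand for weak convergence with respect to the supremum norm. The last hypothesis
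is that, for two continuous processes $W_+$ and $W_-$ and every $y$ with
$u(y)>0$,
\begin{equation}\label{C4}\tag{C4}
Law_y(\hat S_n\mid\tau>n,\,T_1>n)\Rightarrow
\begin{cases}Law(W_+),&y\ge0,\\ Law(W_-),&y<0.\end{cases}
\end{equation}

\begin{thm}[{\cite[Theorem 2]{Buck}}]\label{thm:scaling}
Suppose \eqref{C1}, \eqref{C2} and \eqref{C4}, and let $x$ satisfy \eqref{C3}.
Then
\[
Law_x(\hat S_n\mid\tau>n)\Rightarrow Law(\rho W_++(1-\rho)W_-),
\]
where $\rho\in\{0,1\}$ is independent of $(W_+,W_-)$ and
\[
\P(\rho=1)=\frac1{V(x)}\sum_{k=0}^\infty
\E_x[u(S_{T_k});\tau\ge T_k,\,S_{T_k}\ge0].
\]
\end{thm}

The idea of the proof is as follows. Let $N_n$ be the number of excursions in
which the walk lives for more than $n$ steps. Dominated convergence gives
$n^{1/2}\,\E_x[N_n]\to V(x)$. Moreover, $\tau$ exceeds its largest summand by
exactly $\sum_m(N_m-1)^+$. Hence one estimate, the bound on $\E_x[(N_n-1)^+]$ in
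Lemma~\ref{lem:two}, lets us pass from $\E_x[N_n]$ to $\P_x(\tau>n)$, for all $x$
at once. Since this determines the total mass, Theorem~\ref{thm:scaling} then
needs only a lower bound, which comes from Fatou's lemma.

\section{Examples}\label{sec:examples}

Two known results on the free walk serve to check the hypotheses. First,
$\P_y(T_1>n)\sim c_yn^{-1/2}$ uniformly in $|y|\le r_n$, where $c_y>0$ and
$c_y/(|y|+1)$ is bounded. Second, $Law_y(\hat S_n\mid T_1>n)$ converges to the
law of the Brownian meander for $y\ge0$ and of its negative for $y<0$. See
\cite{Bolthausen} and \cite[Sections 1 and 3]{Vysotsky}. The first result
controls a relative error, which is the reason for the denominator in
\eqref{C2u}.

\begin{itemize}
\item \emph{A grace period below zero:}\\
Let $U_0$ take values in $\N_0$ with $\P(U_0=0)>0$, and let $K_i(v,y)=1$ exactly
when $y<0$ and $i\ge v$. A geometric $U_0$ gives Kemperman's model. Condition
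\eqref{C1} holds because $\P_x(\tau\ge T_k)\le\P(U_0>0)^{\lfloor k/2\rfloor}$.
The probability in \eqref{C2} equals $\P_y(T_1>n)$ for $y\ge0$ and
$\P_y(T_1>n)\P(U_0>n)$ for $y<0$. So \eqref{C2u} and \eqref{C4} hold with
$u(y)=c_y\ind{y\ge0}$, and the scaling limit is the meander.

\item \emph{A toll for each excursion:}\\
Let $\P(U_0=0)=\gamma=1-\P(U_0=1)$, and let $K_i(v,y)=1$ exactly when $i=0$ and
$v=1$. Then $\P_x(\tau\ge T_k)=\gamma^k$ and $u(y)=\gamma c_y$, and all the
hypotheses hold. The scaling limit is a meander with a random sign.
\end{itemize}
Further examples, among them walks avoiding a bounded set, are discussed in
\cite[Section 2]{Buck}.

\section{Auxiliary results}\label{sec:aux}

\subsection{Notation}

Put $H_k:=S_{T_k}$, $w(x):=|x|+1$, $\|g\|_w:=\sup_x|g(x)|/w(x)$ and
\[
p_n(x):=\P_x(\tau>n),\qquad q_n(x):=\P_x(\tau>n,\,T_1>n).
\]
For measurable $g\ge0$, let
\[
Gg(x):=\sum_{k=0}^\infty\E_x[g(H_k);\tau\ge T_k].
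\]
Thus $V=Gu$, and for fixed $x$ the map $g\mapsto Gg(x)$ is integration against a
measure. The letter $C$ stands for constants that depend only on the law of $X_1$
and on the constants in \eqref{C1}.

Let $\F_k$ be generated by $T_k$, the path up to time $T_k$ and
$U_0,\dots,U_{k-1}$. It contains the event $\{\tau\ge T_k\}$. By the strong
Markov property, the shifted walk $(S_{T_k+i})_{i\ge0}$ with the marks
$(U_{k+i})_{i\ge0}$ has conditional law $\P_{H_k}$ given $\F_k$. On
$\{\tau\ge T_k\}$, its absorption time is $\tau-T_k$. We refer to this as
\emph{restarting at $T_k$}.

The time lived in the $k$-th excursion and the number of long excursions are
\[
L_k:=(\tau\wedge T_{k+1})-(\tau\wedge T_k),\qquad
N_n:=\#\{k\ge0\colon L_k>n\}.
\]
Note that $q_n(x)=\P_x(L_0>n)$. Counting in two ways and restarting at each
$T_k$, respectively, we get
\begin{equation}\label{eq:count}
\tau=\sum_{k=0}^\infty L_k=\sum_{m=0}^\infty N_m
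\qquad\text{and}\qquad \E_x[N_n]=Gq_n(x).
\end{equation}

\subsection{Estimates for the free walk}

For a centered walk with positive finite variance started at $0$, the first
strict ascending ladder epoch $\lambda:=\inf\{n\colon S_n>0\}$ and the ladder
height $\chi:=S_\lambda$ satisfy
\begin{equation}\label{eq:feller}
\P_0(\lambda>n)=O(n^{-1/2})\qquad\text{and}\qquad\E_0[\chi]<\infty ;
\end{equation}
see Theorem~1a in Section~XII.7 and Theorem~1 in Section~XVIII.5 of
\cite{Feller}. This applies to $(-S_n)$ as well. The proofs of the two theorems
use nothing else from fluctuation theory.

\begin{lem}\label{lem:walk}
\begin{enumerate}
\item[(a)] $\P_x(T_1>n)\le Cw(x)n^{-1/2}$ for all $x\in\R$ and $n\ge1$.
\item[(b)] For every $\varepsilon>0$ there is $R_\varepsilon\ge1$ such that
\[
\E_x[w(H_1);w(H_1)>R_\varepsilon]\le\varepsilon w(x)\quad\text{for all }x\in\R.
\]
\end{enumerate}
\end{lem}

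\begin{proof}
Let $(\lambda_i,\chi_i)$, $i\ge1$, be the durations and absolute heights of the
successive strict ladder steps, descending if $x\ge0$ and ascending if $x<0$.
These pairs are i.i.d., and their law depends only on the half-line containing
$x$. The walk first crosses zero at the end of a ladder step, say the $\nu$-th,
so that
\[
T_1=\lambda_1+\dots+\lambda_\nu,\qquad |H_1|\le\chi_\nu,\qquad
\chi_1+\dots+\chi_{\nu-1}\le|x| .
\]
The event $\{\nu\ge i\}$ is determined by $\chi_1,\dots,\chi_{i-1}$. Hence, for
measurable $\phi\ge0$, we have Wald's identity
\[
\E_x\Big[\sum_{i\le\nu}\phi(\lambda_i,\chi_i)\Big]
=\E_x[\nu]\,\E_x[\phi(\lambda_1,\chi_1)].
\]
We use it three times. First, $\E_x[\nu]\,\E_x[\chi_1\wedge1]\le|x|+1$, so
$\E_x[\nu]\le Cw(x)$. Second, $T_1\wedge n\le\sum_{i\le\nu}(\lambda_i\wedge n)$
and \eqref{eq:feller} give
\[
n\,\P_x(T_1>n)\le\E_x[T_1\wedge n]
\le Cw(x)\sum_{m<n}\P_x(\lambda_1>m)\le Cw(x)n^{1/2},
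\]
which is (a). Third, $|H_1|\le\chi_\nu$ gives
\[
\E_x[w(H_1);w(H_1)>R]\le Cw(x)\,\E_x[w(\chi_1);w(\chi_1)>R].
\]
By \eqref{eq:feller}, the last expectation tends to $0$ as $R\to\infty$, which
proves (b).
\end{proof}

\subsection{Estimates for the walk with absorption}

Condition \eqref{C1} is assumed throughout this subsection.

\begin{lem}\label{lem:green}
We have $Gw\le Cw$. Hence $\|Gg\|_w\le C\|g\|_w$ for all measurable $g\ge0$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:walk}(b), $\E_y[w(H_1)]\le w(y)/2+R_{1/2}$ for all $y$. Let
$m_k:=\E_x[w(H_k);\tau\ge T_k]$, so that $m_0=w(x)$. Restarting at $T_k$ and
\eqref{C1} yield
\[
m_{k+1}\le\E_x[w(H_{k+1});\tau\ge T_k]\le m_k/2+R_{1/2}\,c\gamma^k .
\]
So every partial sum $M=m_0+\dots+m_j$ is finite and satisfies
$M\le w(x)+M/2+C$. Therefore $Gw(x)\le2w(x)+2C$.
\end{proof}

Next we show that a second long excursion is negligible.

\begin{lem}\label{lem:two}
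Let $e_n(x):=\E_x[(N_n-1)^+]$. Then $\|e_n\|_w\le C$ for all $n\ge0$, and
$\|e_n\|_w=o(n^{-1/2})$.
\end{lem}

\begin{proof}
The first claim follows from $e_n\le Gq_n\le Gw$. For the second, note that
$(N_n-1)^+$ counts those $k$ for which $L_k>n$ and also $L_j>n$ for some $j>k$.
Restarting at $T_k$ shows that $e_n=Gh_n$, where
\[
h_n(y):=\P_y(L_0>n \text{ and } L_j>n\text{ for some }j\ge1).
\]
By Lemmas~\ref{lem:walk}(a) and~\ref{lem:green}, $Gq_n\le Cn^{-1/2}w$. We restart
at $T_1$, bound the probability of a later long excursion by the expected number
of them, and apply both parts of Lemma~\ref{lem:walk}:
\begin{align*}
n^{1/2}h_n(y)&\le n^{1/2}\,\E_y[Gq_n(H_1);T_1>n]
\le C\,\E_y[w(H_1);T_1>n]\\
&\le C\big(\varepsilon w(y)+R_\varepsilon\P_y(T_1>n)\big)
\le C(\varepsilon+R_\varepsilon n^{-1/2})\,w(y).
\end{align*}
As $\varepsilon>0$ is arbitrary, $\|h_n\|_w=o(n^{-1/2})$. Lemma~\ref{lem:green}
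transfers this to $e_n=Gh_n$.
\end{proof}

The last lemma compares the persistence probability with the expected number of
long excursions.

\begin{lem}\label{lem:compare}
Fix $\theta\in(0,1)$ and write $l:=\lceil\theta n\rceil$. There are numbers
$\delta_n=o(n^{-1/2})$ such that, for all large $n$ and on all of $\R$,
\[
Gq_n-\delta_nw\le p_n\le Gq_l+\delta_nw .
\]
\end{lem}

\begin{proof}
Let $n$ be so large that $l<n$. We claim that
\begin{equation}\label{eq:sandwich}
N_n-(N_n-1)^+\le\ind{\tau>n}\le N_l+\frac1{n-l}\sum_{m<l}(N_m-1)^+ .
\end{equation}
The left side equals $\ind{N_n\ge1}$, and $N_n\ge1$ implies $\tau>n$. The right
inequality is clear unless $\tau>n$ and $N_l=0$. In that case $N_m=0$ for all
$m\ge l$, and \eqref{eq:count} gives
\[
n<\tau=\sum_{m<l}N_m\le l+\sum_{m<l}(N_m-1)^+ ,
\]
which proves the claim. Now take expectations in \eqref{eq:sandwich}. By
Lemma~\ref{lem:two}, we have $\|e_n\|_w=o(n^{-1/2})$ and
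$\sum_{m<l}\|e_m\|_w=o(n^{1/2})$, while $n-l\sim(1-\theta)n$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{\texorpdfstring{Proof of Theorem~\ref{thm:persistence}}{Proof of Theorem 1}}

By Lemma~\ref{lem:walk}(a), $n^{1/2}q_n\le Cw$. Hence $u\le Cw$, and $V=Gu\le Cw$
by Lemma~\ref{lem:green}. Put $d_n:=|n^{1/2}q_n-u|\le Cw$, so that
$|n^{1/2}Gq_n-V|\le Gd_n$. For fixed $\theta\in(1/2,1)$ and
$l=\lceil\theta n\rceil$, Lemma~\ref{lem:compare} becomes
\begin{equation}\label{eq:main}
V-Gd_n-o(1)w\le n^{1/2}p_n\le\theta^{-1/2}(V+Gd_l)+o(1)w ,
\end{equation}
where $o(1)$ does not depend on the starting point.

\emph{Fixed starting point:}
By \eqref{C2}, $d_n\to0$ pointwise. Since $Gw(x)<\infty$, dominated convergence
gives $Gd_n(x)\to0$. Letting $n\to\infty$ and then $\theta\to1$ in
\eqref{eq:main} proves \eqref{eq:pointwise}.

\emph{Uniform statement:}
Let $g_n(y):=\E_y[d_n(H_1)]$. By Lemma~\ref{lem:walk}(b),
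\[
g_n(y)\le C\varepsilon w(y)+\sup_{w(z)\le R_\varepsilon}d_n(z).
\]
The supremum tends to $0$ by \eqref{C2u}, so $\|g_n\|_w\to0$. Restarting at $T_k$
and Lemma~\ref{lem:green} give
\begin{equation}\label{eq:later}
Gd_n(x)-d_n(x)\le\sum_{k=0}^\infty\E_x[d_n(H_{k+1});\tau\ge T_k]
=Gg_n(x)\le C\|g_n\|_w\,w(x).
\end{equation}
Together with \eqref{C2u}, this shows that $\sup_{|x|\le r_n}Gd_n(x)/w(x)\to0$.
Since $a_n'n^{1/2}\le r_l\le r_n$, it follows from \eqref{eq:main} that the limit
superior of the left side of \eqref{eq:uniform} is at most
$(\theta^{-1/2}-1)\|V\|_w$. Letting $\theta\to1$ proves \eqref{eq:uniform}.
Finally, if $n^{1/2}p_n(x)\ge w(x)/c$, then
\[
\Big|\frac{V(x)}{n^{1/2}p_n(x)}-1\Big|
\le c\,\frac{|n^{1/2}p_n(x)-V(x)|}{w(x)},
\]
so \eqref{eq:uniform} implies the last assertion of the theorem. \qed

\begin{rem}
One more classical input allows $a_n'=a_n$; this is not needed elsewhere. The
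lower bound above already holds for $|x|\le r_n$. For the upper bound, note that
on $\{\tau>n\}$ the event $\{L_0>l\}$ forces $L_0>n$ or $l<T_1\le n$. Thus
\eqref{eq:sandwich} also gives
\[
p_n(x)\le q_n(x)+(Gq_l-q_l)(x)+\P_x(l<T_1\le n)+\delta_nw(x).
\]
By \eqref{C2u} and \eqref{eq:later}, the first two terms add up to at most
$n^{-1/2}(\theta^{-1/2}V(x)+o(1)w(x))$, uniformly in $|x|\le r_n$. By the Markov
property at time $j:=\lfloor n/2\rfloor$ and Lemma~\ref{lem:walk}(a), the third
is at most
\[
Cw(x)n^{-1/2}\sup_y\P_y(l-j<T_1\le n-j).
\]
Let $\Psi(z):=\P(|Z|\le z)$ with $Z$ standard normal. The theorem of Erd\H{o}s
and Kac \cite{ErdosKac} says that, under $\P_0$, the distribution function of
$\max_{i\le m}S_i/(\sigma m^{1/2})$ converges to $\Psi$. The convergence is
uniform because $\Psi$ is continuous, and it holds for $(-S_n)$ too. So the
supremum converges to $\sup_{z\ge0}(\Psi(z/\sqrt{2\theta-1})-\Psi(z))$, which
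vanishes as $\theta\to1$.
\end{rem}

\subsection{\texorpdfstring{Proof of Theorem~\ref{thm:scaling}}{Proof of Theorem 2}}

Let $f\colon C([0,1])\to[0,1]$ be Lipschitz. Write $W_y:=W_+$ for $y\ge0$ and
$W_y:=W_-$ for $y<0$, and put $\varphi(y):=\E[f(W_y)]$. It suffices to prove
\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}n^{1/2}\,\E_x[f(\hat S_n);\tau>n]\ge G(u\varphi)(x).
\end{equation}
Indeed, dividing by $n^{1/2}p_n(x)\to V(x)>0$ then gives
\[
\liminf_{n\to\infty}\E_x[f(\hat S_n)\mid\tau>n]\ge\frac{G(u\varphi)(x)}{V(x)}
=\E[f(\rho W_++(1-\rho)W_-)].
\]
The same inequality for $1-f$ is the matching upper bound, and bounded Lipschitz
functions determine weak convergence.

On $\{T_k\le n<L_k\}$ we have $T_k\le n<\tau\wedge T_{k+1}$. So these events are
disjoint for different $k$ and contained in $\{\tau>n\}$. Consequently
\[
n^{1/2}\,\E_x[f(\hat S_n);\tau>n]\ge\sum_{k=0}^\infty\E_x[Z_{k,n};\tau\ge T_k],
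\]
where $Z_{k,n}:=n^{1/2}\,\E_x[f(\hat S_n)\ind{T_k\le n<L_k}\mid\F_k]\ge0$. By
Fatou's lemma, \eqref{eq:lower} follows once we show, for each $k$, that
\begin{equation}\label{eq:Z}
Z_{k,n}\to u(H_k)\varphi(H_k)\quad\text{a.s.\ on }\{\tau\ge T_k,\ u(H_k)>0\}.
\end{equation}

Fix a history up to $T_k$ in this event, with $T_k=t$ and $H_k=y$. For large $n$,
let $\E^{(n)}$ denote the expectation given this history and $L_k>n$. Restarting
at $T_k$ gives
\[
Z_{k,n}=n^{1/2}q_n(y)\,\E^{(n)}[f(\hat S_n)].
\]
It also shows that, under this conditioning, the polygonal line $\hat S_n'$ of
the shifted walk $(S_{t+i})_{i\ge0}$ has the law on the left of \eqref{C4}. Thus
$\hat S_n'$ converges in law to $W_y$. Since $\hat S_n(s)=\hat S_n'(s-t/n)$ for
$s\ge t/n$, we have
\[
\|\hat S_n-\hat S_n'\|_\infty\le
\frac{\max_{i\le t}|S_i-y|}{\sigma n^{1/2}}+\omega(\hat S_n',t/n),
\]
where $\omega(h,\delta):=\sup_{|s-s'|\le\delta}|h(s)-h(s')|$. The first term
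tends to $0$ because the history is fixed. As for the second,
$\omega(\cdot,\delta)$ is continuous for every $\delta>0$, so
\[
\limsup_{n\to\infty}\E^{(n)}[\omega(\hat S_n',t/n)\wedge1]
\le\E[\omega(W_y,\delta)\wedge1],
\]
and the right side vanishes as $\delta\to0$. As $f$ is bounded and Lipschitz,
$\E^{(n)}[f(\hat S_n)]$ has the same limit as $\E^{(n)}[f(\hat S_n')]$, namely
$\varphi(y)$. Since $n^{1/2}q_n(y)\to u(y)$, this proves \eqref{eq:Z}. \qed

\end{document}
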